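\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\len}{len}

\begin{document}
\title{The square-root threshold for distances\\ in Cartesian products over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
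Let $p$ be an odd prime and $A\subset\F_p$. We prove that if $|A|\ge C\sqrt{p\log p}$, then for every $d\ge4$ the set $A^d$ determines all distances, each about as often as expected. The exponent $1/2$ is optimal. In four dimensions the previous exponent was $5/8$, due to Iosevich and Rudnev. In three dimensions we lower their exponent $2/3$ to $13/20$. Both results come from an asymptotic formula for the distance energy of $A\times A$, which we prove by the polynomial method and a study of surfaces that are invariant under the Frobenius vector field.
\end{abstract}

\section{Introduction}
Erd\H{o}s asked how few distances a set of $n$ points in the Euclidean plane can determine. Guth and Katz \cite{GK} proved the nearly optimal lower bound $cn/\log n$ by counting intersections of lines in space, following Elekes and Sharir \cite{ES}. This paper concerns the finite field version of the problem, whose study began with Bourgain, Katz, and Tao \cite{BKT}.

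We write $X\ll Y$ or $X=O(Y)$ if $|X|\le CY$ for an absolute constant $C$, and $X\sim Y$ if $X\ll Y\ll X$. The symbol $\gtrsim$ allows logarithmic factors. The prime $p$ is always odd.

For $\mathbf x\in\F_p^d$ put $\|\mathbf x\|=x_1^2+\cdots+x_d^2$, and for $\mathcal E\subset\F_p^d$ put
\[\Delta(\mathcal E)=\{\|\mathbf x-\mathbf y\|\colon \mathbf x,\mathbf y\in\mathcal E\}.\]
Iosevich and Rudnev \cite{IR} showed that $\Delta(\mathcal E)=\F_p$ once $|\mathcal E|\ge4p^{(d+1)/2}$. For a product $\mathcal E=A^d$, this asks for $|A|\gg p^{\frac12+\frac1{2d}}$. Pham and Vinh \cite{PV} improved this exponent for all $d\ge6$, and showed that
\[\nu_d(\lambda):=\#\{(\mathbf x,\mathbf y)\in A^d\times A^d\colon\|\mathbf x-\mathbf y\|=\lambda\}\]
is $\sim p^{-1}|A|^{2d}$ for every $\lambda\in\F_p$. Their exponent is $4/7$ for $d=6$ and $6/11$ for $d=7$, and it exceeds $1/2$ for every $d$. Cl\'ement and Pham \cite{CP} then covered all distances for $d=5$ with the exponent $13/22$, using the work of Murphy, Petridis, Pham, Rudnev, and Stevens \cite{MPPRS}. For $d=3$ and $d=4$, we know of no improvement on the exponents $2/3$ and $5/8$ given by \cite{IR}.

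Incidence geometry over $\F_p$ has recently changed a great deal. Lewko \cite{Le}, and independently Miao and Xie \cite{MX}, proved the Szemer\'edi--Trotter theorem over prime fields. Pham, Shen, Tran, and Xue \cite{PSTX} proved the Guth--Katz bound on rich points for families of fewer than $p^2/6$ lines. They deduced that $|\Delta(\mathcal E)|\gg p/\log p$ when $d$ is even and $|\mathcal E|\ge Cp^{d/2}\log p$.

Our first result gives the optimal exponent in all dimensions from four on.

\begin{theorem}\label{thm1}
Let $d\ge4$, and let $A\subset\F_p$ with $|A|\ge p^{1/2}$. For every $\lambda\in\F_p$ we have
\[\nu_d(\lambda)=\frac{|A|^{2d}}{p}\left(1+O\left(\Big(\frac{p^{1/2}}{|A|}\Big)^{d-2}\log p\right)\right).\]
In particular, there is an absolute constant $C$ such that if $|A|\ge Cp^{1/2}(\log p)^{1/(d-2)}$, then
\begin{itemize}
\item $\Delta(A^d)=\F_p$;
\item $\nu_d(\lambda)\sim p^{-1}|A|^{2d}$ for every $\lambda\in\F_p$.
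\end{itemize}
\end{theorem}

\begin{corollary}
If $A\subset\F_p$ and $|A|\ge C\sqrt{p\log p}$, then
\[(A-A)^2+(A-A)^2+(A-A)^2+(A-A)^2=\F_p.\]
\end{corollary}

Our second result is for three dimensions.

\begin{theorem}\label{thm2}
Let $A\subset\F_p$ with $|A|\ge p^{1/2}$. For every $\lambda\in\F_p$ we have
\[\nu_3(\lambda)=\frac{|A|^6}{p}+O\left(\big(p^{5/8}|A|^{7/2}+p^{1/4}|A|^4\big)(\log p)^{1/4}\right).\]
In particular, there is an absolute constant $C$ such that if $|A|\ge Cp^{13/20}(\log p)^{1/10}$, then
\begin{itemize}
\item $\Delta(A^3)=\F_p$;
\item $\nu_3(\lambda)\sim p^{-1}|A|^6$ for every $\lambda\in\F_p$.
\end{itemize}
\end{theorem}

\begin{remark}
Take $A=\{1,\dots,N\}$. If $dN^2<p$, then $-1\notin\Delta(A^d)$, so the exponent $1/2$ cannot be lowered in any dimension. For $d=4$, the estimate $\nu_4(\lambda)\sim p^{-1}|A|^8$ even needs an unbounded extra factor. Indeed, let $\lambda\in[N^2/8,N^2/4]$ be an odd integer divisible by all odd primes up to $\log N$. Jacobi's four-square formula gives $\nu_4(\lambda)\gg N^6\log\log N$, so the estimate forces $N\gg\sqrt{p\log\log p}$.
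\end{remark}

Both theorems rest on the distance energy $E_2((A-A)^2):=\sum_\lambda\nu_2(\lambda)^2$.

\begin{theorem}\label{energy}
If $A\subset\F_p$ and $|A|\ge p^{1/2}$, then
\[\sum_{\lambda\in\F_p}\Big(\nu_2(\lambda)-\frac{|A|^4}{p}\Big)^2=E_2\big((A-A)^2\big)-\frac{|A|^8}{p}\ll|A|^6\log p.\]
Consequently, $\Delta(A^2)$ contains all but $O(p^2|A|^{-2}\log p)$ elements of $\F_p$.
\end{theorem}

Thus $A\times A$ determines $(1-o(1))p$ distances as soon as $|A|/\sqrt{p\log p}\to\infty$. For such sets, \cite{PSTX} gives $\gg p/\log p$ distances, while \cite{MPPRS} gives a positive proportion when $|A|\ge p^{5/8}$.

\begin{remark}
The rich-point bound of \cite{PSTX} and random sampling lead to $E_2((A-A)^2)\ll p^{-1}|A|^8\log p$ for $|A|\ge p^{1/2}$. Inserted in the argument of \cite{PV}, this already yields the exponent $1/2$ for $d\ge5$, with the factor $(\log p)^{1/(d-4)}$. So for $d\ge5$ we claim only the sharper error term and logarithm as new. That argument gives nothing for $d\le4$. When $d=4$, one needs the main term $|A|^8/p$ of the energy with the constant exactly $1$.
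\end{remark}

\begin{remark}
We do not claim that $13/20$ is optimal. We also do not prove Iosevich's conjecture, recorded in \cite{PV}, that $\Delta(A^2)$ is all of $\F_p$ when $|A|\gg p^{1/2+\epsilon}$.
\end{remark}

\section{Preliminaries}
From now on $N=|A|\ge p^{1/2}$. Varieties are taken over the algebraic closure $\Bbbk$ of $\F_p$. Points and lines of $\PP^3$ defined over $\F_p$ are called \emph{rational}. Let $\cP$ be the set of the $(p+1)(p^2+1)$ rational points, and let $\E$ denote the average over $\cP$. A sum over $x\in\ell$ runs over the $p+1$ rational points of a rational line $\ell$.

Let $\GG\subset\PP^5$ be the Klein quadric, which parametrizes the lines of $\PP^3$. For $v,w\in\Bbbk^2$, put
\[\ell_{v,w}=\{(s_0:s_1:s_1v+s_0w)\colon(s_0:s_1)\in\PP^1\}\subset\PP^3.\]
These lines form an affine chart of $\GG$. Up to signs, their Pl\"ucker coordinates are $1$, $v_1$, $v_2$, $w_1$, $w_2$, $\det(v,w)$. We use a form of the Elekes--Sharir construction. To $\mathbf a,\mathbf b\in A^2$ we attach the line $\ell_{v,w}$ with
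\[v=(a_1+b_1,\ b_2-a_2),\qquad w=(a_2+b_2,\ a_1-b_1).\]
This is an invertible linear change of variables, and $\det(v,w)=\|\mathbf a\|-\|\mathbf b\|$. Let $\cL$ be the resulting set of $N^4$ rational lines. Two lines $\ell_{v,w}$ and $\ell_{v',w'}$ have a common point exactly when $\det(v-v',w-w')=0$, that is, when $\|\mathbf a-\mathbf a'\|=\|\mathbf b-\mathbf b'\|$.

For $x\in\cP$, let $m(x)$ be the number of lines of $\cL$ through $x$. Its mean is $\overline m=N^4/(p^2+1)$. Counting pairs of lines with a common point gives
\begin{equation}\label{ESh}
E_2\big((A-A)^2\big)=N^4+\sum_{x\in\cP}m(x)(m(x)-1)\le\sum_{x\in\cP}m(x)^2.
\end{equation}
The product structure enters the proof of Theorem \ref{energy} through the following bound of Schwartz--Zippel type.

\begin{lemma}\label{SZ}
Every irreducible variety $V\subset\GG$ contains at most $N^{\dim V}\deg V$ members of $\cL$. In particular, $m(x)\le N^2$ for all $x\in\cP$.
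\end{lemma}
\begin{proof}
We induct on $\dim V$, the case of a point being clear. If $\dim V>0$ and $V$ meets the chart, then one of the coordinates $a_1,a_2,b_1,b_2$ is nonconstant on $V$. Setting it equal to an element of $A$ defines a hyperplane of $\PP^5$ not containing $V$. Each of these $N$ hyperplanes cuts $V$ in components of dimension $\dim V-1$ and total degree at most $\deg V$, and the induction hypothesis applies. For the last claim, the lines through $x$ form a plane in $\GG$.
\end{proof}

The next two lemmas control the small and the large values of $m$, respectively.

\begin{lemma}\label{small}
For every $T\ge1$ we have
\[\sum_{x\in\cP\colon m(x)\le T\overline m}(m(x)-\overline m)^2\ll TN^6.\]
\end{lemma}

\begin{lemma}\label{large}
Identify $\F_p^3$ with the set of rational points $(1:t:u_1:u_2)$. For every $X\subset\F_p^3$ we have
\[\sum_{x\in X}m(x)\ll\frac{N^4|X|}{p^2}+N^3|X|^{1/2}+N^4.\]
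\end{lemma}

Lemma \ref{small} is the main new ingredient. Lemma \ref{large} is a Guth--Katz bound beyond the range $|\cL|<p^2/6$ of \cite{PSTX}, though only for our special family of lines. Both proofs use standard intersection theory, as in \cite{Fu}.

\subsection{Proof of Lemma \ref{small}}
We use the method of multiplicities \cite{DKSS}, with orders of vanishing that vary from point to point, as in \cite{YZ}. For a nonzero form $F\in\Bbbk[X_0,\dots,X_3]$, let $\mu_x(F)$ be its multiplicity at a point $x$, and let $\mu_\ell(F)$ be its multiplicity along a line $\ell$. Define the \emph{defect} of $F$ by
\[\delta(F)=(p+1)^2\deg F-\sum_{x\in\cP}\mu_x(F).\]
All three quantities are additive under multiplication of forms. For a rational line $\ell$ we have
\begin{equation}\label{along}
p\,\mu_\ell(F)\ge\sum_{x\in\ell}\mu_x(F)-\deg F.
\end{equation}
To see this, take $\ell=\{X_2=X_3=0\}$ and $j=\mu_\ell(F)$. Some monomial of degree $j$ in $X_2,X_3$ has a nonzero coefficient in $F$. That coefficient is a binary form of degree $\deg F-j$, and it vanishes to order at least $\mu_x(F)-j$ at each $x\in\ell$. Counting its roots gives \eqref{along}.

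Consider the derivation
\[\theta=\sum_{i=0}^3X_i^p\,\frac{\partial}{\partial X_i}.\]
Its use for counting rational objects goes back to St\"ohr and Voloch \cite{SV}. The foliation that it defines on the blow-up below was studied by Hirokado \cite{Hi} for a different purpose.

\begin{lemma}\label{blowup}
Let $Q$ be an irreducible form of degree $n$, let $S$ be its zero set, and write $\mu_x=\mu_x(Q)$.
\begin{enumerate}
\item We have $\delta(Q)\ge0$ and $\sum_{x\in\cP}\mu_x(\mu_x-1)\le(p+1)n^2$.
\item If $Q$ divides $\theta Q$, then the rational lines contained in $S$ all belong to an irreducible surface $\Sigma\subset\GG$ of degree at most $\delta(Q)/p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be the blow-up of $\PP^3$ at all points of $\cP$, with hyperplane class $\sH$ and exceptional divisors $\sE_x$. Then $\sH^3=\sE_x^3=1$, and all mixed products vanish. On the chart $X_0=1$, the six forms $X_iX_j^p-X_i^pX_j$ generate the ideal $(X_i^p-X_i)_{1\le i\le3}$ of the rational points, and similarly on the other charts. Hence they define a morphism $\Phi\colon Y\to\GG$, under which the hyperplane class pulls back to the base-point-free class
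\[\sL=(p+1)\sH-\sum_{x\in\cP}\sE_x.\]
The map $\Phi$ sends a nonrational point $z$ to the line joining $z$ to its Frobenius image $z^{(p)}$. The strict transform $\widetilde S$ has class $n\sH-\sum\mu_x\sE_x$, so
\[\delta(Q)=\sL^2\cdot\widetilde S\ge0.\]

Since $Q$ is not a $p$-th power, it has a nonzero partial derivative $Q'$. This form is coprime to $Q$, and $\mu_x(Q')\ge\mu_x-1$. Thus the class $(n-1)\sH-\sum(\mu_x-1)\sE_x$ contains an effective divisor that does not contain $\widetilde S$. Intersecting it with $\widetilde S$ and $\sL$ gives $(p+1)n(n-1)-\sum\mu_x(\mu_x-1)\ge0$. This proves the first part.

For the second part, let $\Sigma=\Phi(\widetilde S)$. A rational line in $S$ is the image of any of its nonrational points, so it belongs to $\Sigma$. If two distinct nonrational points have the same image $\ell$, then $\ell$ contains both points and their Frobenius images, so $\ell$ is rational. Hence $\Phi$ is injective away from finitely many lines, and $\Sigma$ is a surface. By the projection formula,
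\[\delta(Q)=[\Bbbk(S):\Bbbk(\Sigma)]\,\deg\Sigma.\]
We may assume that $X_0$ does not vanish identically on $S$. As $Q\mid\theta Q$, the operator $X_0^{1-p}\theta$ induces a derivation of $\Bbbk(S)$. It sends $x_i=X_i/X_0$ to $x_i^p-x_i$, so it is nonzero. It annihilates $\Bbbk(\Sigma)$, because $\theta(X_iX_j^p-X_i^pX_j)=0$. The extension $\Bbbk(S)/\Bbbk(\Sigma)$ is therefore not separable, and its degree is at least $p$.
\end{proof}

The defect of such an invariant surface is either very large or very small.

\begin{lemma}\label{gap}
Let $Q$ be an irreducible form of degree $n\le p^2$ that divides $\theta Q$. If $\delta(Q)<p^3/2$, then $\delta(Q)\le11pn$.
\end{lemma}
\begin{proof}
Write $\theta Q=\Lambda Q$, where $\Lambda$ is a form of degree $p-1$ (possibly zero). By Euler's identity,
\[\sum_i(X_i^p-X_i)\frac{\partial Q}{\partial X_i}=(\Lambda-n)Q.\]
Fix $x\in\F_p^4\setminus\{0\}$ and substitute $X=x+Z$, so that $X_i^p-X_i=Z_i^p-Z_i$. Comparing the terms of degree $\mu_x=\mu_x(Q)$ in $Z$ gives $\Lambda(x)=n-\mu_x$ in $\Bbbk$. A binary form of degree $p-1$ sums to zero over $\F_p^2$. Hence $\sum_{x\in\ell}\Lambda(x)=0$ for every rational line $\ell$, and so
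\[\kappa(\ell):=\frac1p\Big(\sum_{x\in\ell}\mu_x-n\Big)\quad\text{is an integer.}\]
Let $\overline\mu=\E\mu_x$, and let $-b$ be the mean of $\kappa$ over all rational lines. Then
\[\overline\mu=\frac{n-pb}{p+1},\qquad b=\frac{\delta(Q)/p-2n}{p^2+1}<\frac12.\]
If $b\le0$ we are done, so assume $b>0$. By Lemma \ref{blowup} and the bound $n\le p^2$,
\[\Var\mu\le\overline\mu+\frac{n^2}{p^2+1}-\overline\mu^2\le\frac n{p+1}+\frac{2pn^2}{(p^2+1)(p+1)^2}+\frac{2npb}{(p+1)^2}\le\frac{4n}{p+1}.\]
There are $(p^2+1)(p^2+p+1)$ rational lines. Each rational point lies on $p^2+p+1$ of them, and two distinct points lie on exactly one. It follows that
\[p^2\Var\kappa=\frac{(p^2+p)(p+1)}{p^2+p+1}\Var\mu\le4n.\]
On the other hand, $\kappa^2\ge|\kappa|$ because $\kappa$ is an integer, and so $\Var\kappa\ge b-b^2\ge b/2$. Therefore $b\le8n/p^2$, which gives $\delta(Q)/p=2n+b(p^2+1)\le11n$.
\end{proof}

\begin{lemma}\label{lines}
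For every nonzero form $F$ we have
\[\sum_{\ell\in\cL}\mu_\ell(F)\le12N^2\deg F+\frac{2N^4}{p^3}\,\delta(F).\]
\end{lemma}
\begin{proof}
By additivity, we may assume that $F=Q$ is irreducible, of degree $n$. A nonzero partial derivative of $Q$ is coprime to $Q$ and has multiplicity at least $\mu_\ell(Q)-1$ along $\ell$. B\'ezout's theorem in a generic plane gives $\sum_{\ell\in\cL}\mu_\ell(Q)(\mu_\ell(Q)-1)\le n^2$. By the Cauchy--Schwarz inequality,
\[\sum_{\ell\in\cL}\max\{\mu_\ell(Q)-1,0\}\le N^2n.\]
It remains to show that $Q$ vanishes on at most $11N^2n+2N^4\delta(Q)/p^3$ lines of $\cL$. Since $\delta(Q)\ge0$, this is trivial if $n\ge N^2$ or $\delta(Q)\ge p^3/2$. Assume that neither holds.

{\bf Case 1:} $Q\nmid\theta Q$. If $Q$ vanishes on a rational line, then so does $\theta Q$. Indeed, $\theta Q(z)$ is the derivative of $Q$ at $z$ in the direction $z^{(p)}$, and $z^{(p)}$ lies on the line whenever $z$ does. By B\'ezout's theorem there are at most $n(n+p-1)\le2N^2n$ such lines.

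{\bf Case 2:} $Q\mid\theta Q$. By Lemmas \ref{blowup} and \ref{gap}, the lines belong to a surface in $\GG$ of degree at most $11n$. By Lemma \ref{SZ}, there are at most $11N^2n$ of them.
\end{proof}

\paragraph{Proof of Lemma \ref{small}:}
Define
\[g=\frac m{\overline m}-1,\qquad g_T=\min\{g,T\},\qquad\phi=g_T-\E g_T,\qquad\Theta=\E(gg_T).\]
Since $\E g=0$ and $g\ge-1$, we have $-1\le\phi\le T+1$ and $\Theta=\E(g\phi)\ge\E g_T^2\ge\E\phi^2$. Put $\tau=1/(24T)$ and $\omega=1+\tau\phi$. Then $0\le\omega\le2$, $\E\omega=1$, and $\E\omega^3\le1+4\tau^2\Theta$. Hence $\rho:=(\sum_x\omega(x)^3)^{1/3}$ satisfies
\begin{equation}\label{rho}
\rho\le(p+1)(1+2\tau^2\Theta),\qquad\rho\le2(p+1).
\end{equation}

Let $s$ be a large integer. Requiring $\mu_x(F)\ge s\omega(x)$ for all $x\in\cP$ imposes at most
\[\frac16\sum_{x\in\cP}(s\omega(x)+2)^3\le\frac16\big(s\rho+2(p+1)\big)^3\]
linear conditions on $F$. So a nonzero form $F$ of degree $D=\lceil s\rho\rceil+2(p+1)$ satisfies them all. Below, $o(1)$ refers to $s\to\infty$ with everything else fixed.

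We have $\sum_xm(x)\omega(x)=N^4(p+1)(1+\tau\Theta)$. Summing \eqref{along} over $\cL$ and using \eqref{rho}, we obtain
\[\frac1s\sum_{\ell\in\cL}\mu_\ell(F)\ge\frac{N^4}p\Big((p+1)(1+\tau\Theta)-\frac Ds\Big)\ge N^4(\tau-2\tau^2)\Theta-o(1).\]
In the other direction, \eqref{rho} gives
\[\frac{\delta(F)}s\le(p+1)^2\rho-(p+1)(p^2+1)+o(1)\le2p(p+1)+2(p+1)^3\tau^2\Theta+o(1).\]
Lemma \ref{lines} now yields
\[\frac1s\sum_{\ell\in\cL}\mu_\ell(F)\le10N^4\tau^2\Theta+O\Big(pN^2+\frac{N^4}p\Big)+o(1).\]
Let $s\to\infty$ and use $N\le p$. We get $(\tau-12\tau^2)\Theta\ll p/N^2$, and so $\Theta\ll Tp/N^2$. Finally, $gg_T\ge0$ everywhere, and $gg_T=g^2$ where $m\le T\overline m$. Thus the sum in the lemma is at most $\overline m^2|\cP|\Theta\ll TN^6$. $\hfill\square$

\subsection{Proof of Lemma \ref{large}}
As in \cite{Le,MX}, we use polynomials in a point and a direction, with separate degree bounds. The vanishing conditions that we impose at the points of $X$ are those of \cite{PSTX}. What differs is the count of the lines on which such a polynomial vanishes. For this we combine Lemma \ref{SZ} with a chain of ideals, in the manner of the zero estimates of transcendence theory \cite{Ph}.

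Let $R=\Bbbk[t,v,w]=\Bbbk[t,u,v]$, where $u=tv+w$. Let $R_{\alpha,\beta}$ be the space of polynomials that, in the variables $(t,u,v)$, have degree at most $\alpha$ in $(t,u)$ and at most $\beta$ in $v$. Its dimension is $\binom{\alpha+3}3\binom{\beta+2}2$. The \emph{lift} of $\ell_{v,w}$ is the line $\Aff^1\times\{(v,w)\}$ in the space $\Aff^5$ with coordinates $(t,v,w)$. Let $\partial$ be the derivative in $t$ with $v,w$ fixed. In the variables $(t,u,v)$ it equals $\partial_t+v\cdot\nabla_u$, so $\partial R_{\alpha,\beta}\subset R_{\alpha,\beta+1}$.

The map $(t,v,w)\mapsto((1:t:u),\ell_{v,w})$ identifies $\Aff^5$ with an open subset of the smooth flag variety $\{(x,\ell)\colon x\in\ell\}\subset\PP^3\times\GG$. In this subsection, $\sH$ and $\sL$ are the hyperplane classes pulled back from $\PP^3$ and $\GG$. Elements of $R_{\alpha,\beta}$ extend to sections of $\alpha\sH+\beta\sL$. For $\alpha,\beta\ge1$ and an irreducible $W\subset\Aff^5$, put
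\[\deg_{\alpha,\beta}W=(\alpha\sH+\beta\sL)^{\dim W}\cdot\overline W.\]
This is the degree of $\overline W$ in a projective embedding, and it is nondecreasing in $\alpha$ and $\beta$. We need three standard facts.

(a) Let $W=\Aff^1\times V$ with $\dim V=r$, and write $\deg V$ for the degree of $\overline V\subset\GG$. Then
\[\sH\sL^r\cdot\overline W=\deg V,\qquad\sH^2\sL^{r-1}\cdot\overline W=\deg V\ \ (r\ge1),\qquad\sH^3\sL^{r-2}\cdot\overline W=\tfrac12\deg V\ \ (r\ge3).\]
This follows from the projection formula. The classes $\sH$, $\sH^2$, $\sH^3$ push forward to $\GG$, to a hyperplane section of $\GG$, and to a plane in $\GG$, respectively. In particular, $\sH^3\sL^2=1$ and $(\alpha\sH+\beta\sL)^5=10\alpha\beta^2(\alpha+\beta)^2$.

(b) If $\dim W\le4$, then vanishing on $W$ imposes at most $5\deg_{\alpha,\beta}W$ linear conditions on $R_{\alpha,\beta}$. Indeed, an irreducible projective variety spans a projective space of dimension less than the sum of its degree and its dimension.

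(c) Let $I\ne0$ be an ideal generated by elements of $R_{\alpha,\beta}$. For an irreducible component $W$ of its zero set $Z(I)$, with prime ideal $\fp$, let $\len_WI$ be the length of $R_\fp/IR_\fp$. Then
\[\sum_W(\len_WI)\deg_{\alpha,\beta}W\le50\alpha\beta^2(\alpha+\beta)^2.\]
This is B\'ezout's inequality. To treat the components of codimension $c$, take $c$ generic linear combinations of the generators. They form a regular sequence in each $R_\fp$, and they generate an ideal of colength at least $\len_WI$ there. Intersect their divisors one at a time, discarding components that lie in the next divisor. This bounds the contribution of codimension $c$ by $(\alpha\sH+\beta\sL)^5$, and $c\le5$.

\begin{lemma}\label{zero}
Let $0\le\beta\le\alpha<p$ be integers. A nonzero $P\in R_{\alpha,\beta}$ vanishes on the lifts of at most $O(\beta N^3+\alpha(\beta+1)N^2)$ lines of $\cL$.
\end{lemma}
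\begin{proof}
Let $\mathcal N(\alpha,\beta)$ be the largest possible number of such lines, so that $\mathcal N(0,0)=0$. By summing a geometric series, it is enough to prove that for $\alpha\ge1$,
\begin{equation}\label{rec}
\mathcal N(\alpha,\beta)\le\mathcal N(\lfloor\alpha/2\rfloor,\lfloor\beta/2\rfloor)+O(\beta N^3+\alpha(\beta+1)N^2).
\end{equation}
We may assume that $\alpha(\beta+1)\le N^2$, since $|\cL|=N^4$. Then also $\beta+1\le2N$.

Put $J_0=0$ and $J_{j+1}=J_j+10^7(1+J_j)^4$. For $0\le j\le4$, let $I_j$ be the ideal generated by the $\partial^iP$ with $0\le i\le J_j$. These generators lie in $R_{\alpha,(1+J_j)(\beta+1)}$, so (c) gives
\begin{equation}\label{bez}
\sum_W(\len_WI_j)\deg_{\alpha,\beta+1}W\le450(1+J_j)^4\alpha^3(\beta+1)^2,
\end{equation}
where $W$ runs over the components of $Z(I_j)$.

A lift on which $P$ vanishes lies in every $Z(I_j)$. The largest dimension of a component of $Z(I_j)$ containing this lift is nonincreasing in $j$ and lies in $\{1,2,3,4\}$. So it is the same for two consecutive indices. Hence the lift lies in a common component $W$ of $Z(I_j)$ and $Z(I_{j+1})$ for some $j\le3$. Let $\fp$ be the prime ideal of $W$. There are two kinds of such components.

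{\bf Case 1:} $\partial^iP\in\fp$ for all $i$. Write $P=\sum_{i\le\alpha}t^iP_i(v,w)$. Since $\alpha<p$, descending induction on $i$ shows that every $P_i$ lies in $\fp$. Thus $W\subset\Aff^1\times Z(P_0,\dots,P_\alpha)\subset Z(I_j)$. As $W$ is a component of $Z(I_j)$, we get $W=\Aff^1\times V$ with $r=\dim V\le3$.

By (a), $\deg_{\alpha,\beta+1}W$ is at least $\alpha$ if $r=0$, and at least $\alpha^2(\beta+1)^{r-1}\deg V$ if $r\ge1$. By \eqref{bez}, the total degree of the varieties $V$ of dimension $0$, $1$, $2$ is therefore $O(\alpha^2(\beta+1)^2)$, $O(\alpha(\beta+1)^2)$, $O(\alpha(\beta+1))$, respectively. If $r=3$, then $\overline W$ is a component of the divisor of $P$, whose class is $\alpha\sH+\beta\sL$. Intersecting with $\sH^3\sL$ shows that these $V$ have total degree at most $2\beta$. By Lemma \ref{SZ}, the number of lines of $\cL$ in Case 1 is
\[\ll\alpha^2(\beta+1)^2+\alpha(\beta+1)^2N+\alpha(\beta+1)N^2+\beta N^3\ll\alpha(\beta+1)N^2+\beta N^3.\]

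{\bf Case 2:} $\partial^iP\notin\fp$ for some $i$. Since $\partial^{\alpha+1}P=0$, we have $J_{j+1}<\alpha<p$. Also, there is $h\in\fp$ with $\partial h\notin\fp$. By the Leibniz rule, the sets
\[\mathfrak q_i=\{f\in R_\fp\colon f,\partial f,\dots,\partial^if\in\fp R_\fp\}\]
are ideals. They contain $I_j$ for $i\le J_{j+1}-J_j$, because $I_{j+1}\subset\fp$. For $1\le i<p$ we have $h^i\in\mathfrak q_{i-1}\setminus\mathfrak q_i$, since $\partial^i(h^i)\equiv i!\,(\partial h)^i$ modulo $\fp$. Hence $\len_WI_j\ge J_{j+1}-J_j=10^7(1+J_j)^4$.

By \eqref{bez} and (b), vanishing on all the components in Case 2 imposes at most $9\cdot10^{-4}\alpha^3(\beta+1)^2$ linear conditions on $R_{\alpha,\beta+1}$. The subspace $R_{\lfloor\alpha/2\rfloor,\lfloor\beta/2\rfloor}$ has dimension at least $\alpha^3(\beta+1)^2/384$, which is larger. So some nonzero element of this subspace vanishes on all these components. They therefore contain the lifts of at most $\mathcal N(\lfloor\alpha/2\rfloor,\lfloor\beta/2\rfloor)$ lines of $\cL$. This proves \eqref{rec}.
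\end{proof}

\paragraph{Proof of Lemma \ref{large}:}
Assume $X\ne\emptyset$. For an integer $r\ge1$, let $\cL_r$ be the set of lines of $\cL$ containing at least $r$ points of $X$. We claim that if $r\ge C_0|X|/p^2$ for a large absolute constant $C_0$, then
\begin{equation}\label{rich}
|\cL_r|\ll\frac{N^3|X|^{1/2}}{r^{3/2}}+\frac{N^2|X|}{r^2}+\frac{N^2|X|^{1/2}}{r^{1/2}}.
\end{equation}
We may assume that $y:=(|X|/r)^{1/2}\ge1$, as otherwise $\cL_r$ is empty. In both cases below we have $\alpha\ll y$, so the choice of $C_0$ ensures $\alpha<p$.

{\bf Case 1:} $r^3\le10^4|X|$. Put $\beta=\lfloor(24|X|/r^3)^{1/2}\rfloor$ and $\alpha=r(\beta+1)-1\ge\beta$. Then $\beta+1\ll y/r$. For $P\in R_{\alpha,\beta}$, written in the variables $(t,u,v)$, and for $(t_0,u_0)\in X$, expand
\[P(t_0+z,\,u_0+zv,\,v)=\sum_ic_i(v)z^i,\qquad\deg c_i\le\beta+i.\]
We require $c_0=\dots=c_\beta=0$ at each point of $X$. The number of linear conditions is at most
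\[|X|(\beta+1)\binom{2\beta+2}2\le4|X|(\beta+1)\binom{\beta+2}2<\dim R_{\alpha,\beta},\]
so there is a solution $P\ne0$. On the lift of a line of $\cL_r$, it restricts to a polynomial of degree at most $\alpha$ with at least $r(\beta+1)>\alpha$ roots, counted with multiplicity. So it vanishes on this lift, and Lemma \ref{zero} gives \eqref{rich}.

{\bf Case 2:} $r^3>10^4|X|$. Keep each point of $X$ independently with probability $100y/r<1$. The expected number of points kept is $100y^3$. By Chebyshev's inequality, a given line of $\cL_r$ keeps fewer than $50y$ points with probability at most $1/25$. By Markov's inequality, there is an outcome with at most $400y^3$ points in which at least half of the lines of $\cL_r$ keep at least $50y$ points. With $\alpha=\lfloor14y\rfloor$, some nonzero $P\in R_{\alpha,0}$ vanishes at all the points kept. It then vanishes on all these lines. Lemma \ref{zero} gives $|\cL_r|\ll yN^2$, and \eqref{rich} follows.

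Now put $r_0=\lceil C_0|X|/p^2+|X|^{1/2}/N\rceil$. By \eqref{rich},
\[\sum_{x\in X}m(x)=\sum_{r=1}^p|\cL_r|\ll N^4r_0+N^3|X|^{1/2}+\frac{N^2|X|}{r_0}+N^2|X|^{1/2}p^{1/2}.\]
Since $p^{1/2}\le N$, the lemma follows. $\hfill\square$

\section{Proof of Theorem \ref{energy}}
\paragraph{Proof of Theorem \ref{energy}:}
Let $X_k=\{x\in\F_p^3\colon m(x)\ge k\}$. Choose an absolute constant $T$ so large that, for $k\ge T\overline m$, the first term in Lemma \ref{large} contributes at most $k|X_k|/2$. Then $k|X_k|\ll N^3|X_k|^{1/2}+N^4$. As $X_k$ is empty for $k>N^2$, we obtain
\[|X_k|\ll N^6/k^2\qquad(k\ge T\overline m).\]
Summing over the $O(\log p)$ dyadic values of $k$ between $T\overline m$ and $N^2$ gives
\[\sum_{x\in\F_p^3\colon m(x)>T\overline m}m(x)^2\ll N^6\log p.\]
Each line of $\cL$ meets the plane at infinity once, and $m\le N^2$. So the sum of $m(x)^2$ over that plane is at most $N^6$. Together with Lemma \ref{small}, these bounds give
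\[\sum_{x\in\cP}(m(x)-\overline m)^2\ll N^6\log p.\]
By \eqref{ESh},
\[E_2\big((A-A)^2\big)\le|\cP|\overline m^2+O(N^6\log p)=\frac{(p+1)N^8}{p^2+1}+O(N^6\log p).\]
The first term on the right is at most $N^8/p+N^8/p^2\le N^8/p+N^6$. This proves the estimate. The identity in the theorem holds because $\sum_\lambda\nu_2(\lambda)=N^4$. Finally, each $\lambda\notin\Delta(A^2)$ contributes $N^8/p^2$ to the sum of squares, which gives the last claim. $\hfill\square$

\section{Proof of Theorem \ref{thm1}}
Let $\psi(x)=e^{2\pi ix/p}$, let $\chi$ be the Legendre symbol, and let $G=\sum_x\psi(x^2)$, so that $|G|=p^{1/2}$. Put $f(\xi)=\sum_{a,b\in A}\psi(\xi(a-b)^2)$. By orthogonality,
\begin{equation}\label{inv}
\nu_d(\lambda)-\frac{N^{2d}}p=\frac1p\sum_{\xi\ne0}f(\xi)^d\psi(-\lambda\xi).
\end{equation}
By Parseval's identity, Theorem \ref{energy} says that
\begin{equation}\label{L4}
\sum_{\xi\ne0}|f(\xi)|^4\ll pN^6\log p.
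\end{equation}
Define
\[\sigma(r)=\frac1{pN}\sum_{y\colon y^2=-4r}\Big|\sum_{a\in A}\psi(ay)\Big|^2,\qquad\widehat\sigma(t)=\sum_r\sigma(r)\psi(rt).\]
Then $\sigma$ is a probability measure on $\F_p$, and $\sigma(r)\le2N/p$ for all $r$. For $\xi\ne0$, completing the square gives $\psi(\xi z^2)=p^{-1}\chi(\xi)G\sum_y\psi(-y^2/(4\xi)-yz)$. Hence
\begin{equation}\label{dual}
f(\xi)=\chi(\xi)\,GN\,\widehat\sigma(1/\xi)\qquad(\xi\ne0).
\end{equation}

\paragraph{Proof of Theorem \ref{thm1}:}
By \eqref{dual}, $|f(\xi)|\le p^{1/2}N$ for $\xi\ne0$. Combining this with \eqref{inv} and \eqref{L4}, we get
\[\Big|\nu_d(\lambda)-\frac{N^{2d}}p\Big|\ll(p^{1/2}N)^{d-4}N^6\log p=\frac{N^{2d}}p\Big(\frac{p^{1/2}}N\Big)^{d-2}\log p.\]
If $N\ge Cp^{1/2}(\log p)^{1/(d-2)}$ with $C$ large, then the error is at most half of the main term. The theorem follows. $\hfill\square$

\section{Proof of Theorem \ref{thm2}}
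In three dimensions we also need cancellation in \eqref{inv}. We obtain it by Karatsuba's argument for bilinear character sums \cite{Ka}, applied to Sali\'e sums. Fix $\lambda\in\F_p$, and put
\[K(r)=\sum_{y\colon y^2=-\lambda r}\psi(2y)\quad\text{if }\lambda\ne0,\qquad K(r)=\chi(r)\quad\text{if }\lambda=0.\]
The function $K$ is real, and $|K|\le2$. The evaluations of Gauss and Sali\'e sums (see \cite{IK}) give
\begin{equation}\label{salie}
\sum_{\xi\ne0}\chi(\xi)\psi(r/\xi-\lambda\xi)=\pm G\,K(r),
\end{equation}
where the sign does not depend on $r$.

\begin{lemma}\label{weil}
If one of $v_1,\dots,v_4\in\F_p$ differs from the other three, then
\[\sum_{u\in\F_p}K(u+v_1)K(u+v_2)K(u+v_3)K(u+v_4)\ll p^{1/2}.\]
\end{lemma}
\begin{proof}
For $\lambda=0$, this is Weil's bound for the sum of $\chi$ over the values of a quartic that is not a constant multiple of a square. For $\lambda\ne0$, we use the following case of Bombieri's bound \cite[Theorem 6]{Bo}. Let $\mathcal C\subset\Aff^5$ be a curve over $\F_p$ of degree at most $16$, and let $g$ be a linear form over $\F_p$ that is nonconstant on every geometrically irreducible component of $\mathcal C$. Then $\sum_{z\in\mathcal C(\F_p)}\psi(g(z))\ll p^{1/2}$.

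Our sum has this shape, with $\mathcal C$ given by $y_i^2=-\lambda(u+v_i)$ for $1\le i\le4$, and $g=2(y_1+\dots+y_4)$. Suppose that $v_1\notin\{v_2,v_3,v_4\}$. On any component of $\mathcal C$, the extension $\Bbbk(u,y_2,y_3,y_4)$ of $\Bbbk(u)$ is unramified over $u=-v_1$, while $\Bbbk(u,y_1)$ is ramified there. Thus $y_1\notin\Bbbk(u,y_2,y_3,y_4)$, and so $g$ is nonconstant.
\end{proof}

\paragraph{Proof of Theorem \ref{thm2}:}
All norms are taken with respect to counting measure on $\F_p$. Put $B(u)=\sum_v\sigma(v)K(u+v)$. By \eqref{inv}, \eqref{dual}, \eqref{salie}, and H\"older's inequality,
\begin{equation}\label{holder}
\Big|\nu_3(\lambda)-\frac{N^6}p\Big|=pN^3\Big|\sum_u(\sigma*\sigma)(u)B(u)\Big|\le pN^3\,\|\sigma*\sigma\|_{4/3}\,\|B\|_4.
\end{equation}
By Parseval's identity, \eqref{dual}, and \eqref{L4},
\[\|\sigma*\sigma\|_2^2=\frac1p\Big(1+\frac1{p^2N^4}\sum_{\xi\ne0}|f(\xi)|^4\Big)\ll\frac{N^2\log p}{p^2}.\]
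Since $\|\sigma*\sigma\|_1=1$, interpolation gives
\[\|\sigma*\sigma\|_{4/3}\le\|\sigma*\sigma\|_2^{1/2}\ll N^{1/2}p^{-1/2}(\log p)^{1/4}.\]

Next, expand $\|B\|_4^4$ as a weighted sum over $(v_1,\dots,v_4)$. The quadruples not covered by Lemma \ref{weil} split into two equal pairs. Their total weight is at most $3\|\sigma\|_2^4\le12N^2/p^2$, and for each of them the sum over $u$ is at most $16p$. Therefore
\[\|B\|_4^4\ll p^{1/2}+N^2/p.\]
Substituting these bounds into \eqref{holder}, we obtain
\[\Big|\nu_3(\lambda)-\frac{N^6}p\Big|\ll\big(p^{5/8}N^{7/2}+p^{1/4}N^4\big)(\log p)^{1/4}.\]
If $N\ge Cp^{13/20}(\log p)^{1/10}$ with $C$ large, then the error is at most $N^6/(2p)$. This completes the proof. $\hfill\square$

\begin{thebibliography}{99}
\bibitem{Bo} E. Bombieri, \emph{On exponential sums in finite fields}, Amer. J. Math. 88 (1966), 71--105.
\bibitem{BKT} J. Bourgain, N. Katz, and T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. 14 (2004), 27--57.
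\bibitem{CP} F. Cl\'ement and T. Pham, \emph{Distribution of distances in five dimensions and related problems}, arXiv:2104.14366.
\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf, and M. Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. 42 (2013), 2305--2328.
\bibitem{ES} G. Elekes and M. Sharir, \emph{Incidences in three dimensions and distinct distances in the plane}, Combin. Probab. Comput. 20 (2011), 571--608.
\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{GK} L. Guth and N. H. Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. 181 (2015), 155--190.
\bibitem{Hi} M. Hirokado, \emph{A non-liftable Calabi--Yau threefold in characteristic $3$}, Tohoku Math. J. 51 (1999), 479--487.
\bibitem{IR} A. Iosevich and M. Rudnev, \emph{Erd\H{o}s distance problem in vector spaces over finite fields}, Trans. Amer. Math. Soc. 359 (2007), 6127--6142.
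\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.
\bibitem{Ka} A. A. Karatsuba, \emph{The distribution of values of Dirichlet characters on additive sequences}, Soviet Math. Dokl. 44 (1992), 145--148.
\bibitem{Le} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.
\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.
\bibitem{MPPRS} B. Murphy, G. Petridis, T. Pham, M. Rudnev, and S. Stevens, \emph{On the pinned distances problem in positive characteristic}, J. London Math. Soc. 105 (2022), 469--499.
\bibitem{PSTX} T. Pham, C.-Y. Shen, D. T. Tran, and B. Xue, \emph{Quadratic distances in even dimensions over prime fields} (also titled \emph{Distance conjectures via incidence theorems}), arXiv:2610.01795.
\bibitem{PV} T. Pham and L. A. Vinh, \emph{Distribution of distances in positive characteristic}, arXiv:1905.06483.
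\bibitem{Ph} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986), 355--383.
\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. 52 (1986), 1--19.
\bibitem{YZ} H.-H. H. Yu and Y. Zhao, \emph{Joints tightened}, Amer. J. Math. 145 (2023), 569--583.
\end{thebibliography}
\end{document}
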